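\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
\newtheorem*{rem}{Remark}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\tf}{\mathbf{t}}
\newcommand{\yf}{\mathbf{y}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\nq}{\mathbb{Q}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\na}{\mathbb{A}}
\newcommand{\np}{\mathbb{P}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
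\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\addtocounter{section}{-1}

\title[A Change of Coordinates for All Twistings]
{A Change of Coordinates for All Multiplicative Twistings of Quantum Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kabanov and Kimura showed that twisting the Gromov--Witten invariants of a
smooth projective variety $V$ by the $\kappa$ classes amounts to a change of
coordinates on the large phase space. We extend their theorem to every system
of classes on the moduli spaces of stable maps which is multiplicative under
gluing and invertible on $\M_{0,3}(V,0)$. Up to classes which no invariant
detects, such a system factors uniquely into a $\kappa$ part, a Hodge part,
and a part pulled back from the Chow varieties of one-cycles on $V$. Its
potential is therefore obtained from the large phase space potential, taken
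with values in the homology of the Chow varieties, by one explicit operator
and a change of coordinates. When $V$ is a point, the factorization is the
conjecture of Manin--Zograf proved by Teleman. For general $V$ the
tautological classes do not suffice, and we identify the missing coordinates
in terms of Lawson homology.
\end{abstract}

\maketitle

\section{Introduction}

\begin{nota}
Throughout, $V$ is a smooth connected projective variety over $\nc$, and
(co)homology is rational. We write $R$ for a supercommutative $\nq$-algebra
of parameters. The Koszul sign rule is in force.
\end{nota}

\bigskip

The Gromov--Witten invariants of $V$ form a cohomological field theory
because the virtual fundamental classes of the spaces $\M_{g,n}(V,\beta)$
split along the boundary. The splitting survives if one caps the virtual
classes with a \emph{multiplicative class}, that is, a system of cohomology
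classes $c_{g,n,\beta}$ whose value on a glued curve is the product of its
values on the pieces. Each such class thus defines a new theory with state
space $H^\bullet(V)$, and one would like to know its potential.

Kabanov and Kimura \cite{KK} answered this question for
$c=\exp\sum_{a\ge0}\kappa_a(s_a)$, where $s_a\in H^\bullet(V)$. Their main
theorem \cite[Thm.~5.4]{KK} identifies the twisted potential with the large
phase space potential by means of the substitution
\[
\sum_{d\ge1}t_dz^d=z\Bigl(1-\exp\bigl(-\sum_{a\ge0}s_az^a\bigr)\Bigr).
\]
Other particular classes have been treated as well. Faber--Pandharipande
\cite{FP} dealt with the Hodge bundle and Coates--Givental \cite{CG} with the
characteristic classes of $R\pi_*ev^*E$. Tonita \cite{To} combined these with
the $\kappa$ classes and with nodal classes, allowing descendants and orbifold
targets, and Givental \cite{Gi} obtained the $K$-theoretic analogue. In each
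of these works the twisting class is given by a formula from the outset.

In this paper we assume no formula. Let $c$ be any multiplicative class, with
$n\ge1$ marked points, such that $c_{0,3,0}$ is invertible. We prove
(Thm.~\ref{thm:class}) that there is a unique factorization
\[
c_{g,n,\beta}=r^{2g-2+n}\,
\exp\Bigl(\sum_{a\ge0}\kappa_a(s_a)+\sum_{k\ge1}\mu_{2k-1}(u_k)\Bigr)\,
\cyc^*\chi .
\]
Here $r$ is a constant, $\mu_{2k-1}(u_k)$ is a version of the Chern character
of the Hodge bundle with coefficient $u_k\in H^\bullet(V)$, and $\chi$ is a
multiplicative class on the Chow varieties of effective one-cycles on $V$. The
equality holds modulo classes of lower weight in the sense of mixed Hodge
theory. We do not classify the latter, but they annihilate the virtual
classes, so nothing is lost for the potential. We deduce the change of
coordinates formula for every such $c$, in every genus, and for every $V$
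(Thm.~\ref{thm:change}). The factor $\chi$ acts as a change of the Novikov
variables once the Novikov ring is enlarged to the homology of the Chow
varieties.

When $V$ is a point the factorization was conjectured by Manin--Zograf
\cite{MZ} and proved by Teleman \cite[Prop.~8.10]{Te}. His proof smooths nodes
and appeals to the stable cohomology of $\MM_{g,n}$. For maps to a general
variety nodes need not be smoothable, and we use his method only for constant
maps. The new ingredients concern a class which is trivial on constant maps.
We show that it is insensitive to marked points, and that it cannot tell a
cover of degree $d$ from $d$ copies of the covered curve. The closest earlier
result in this direction is due to Koll\'ar--Tian \cite{KT}, who lifted
algebraic equivalences of one-cycles to deformations of stable maps. Their
theorem concerns connected components, and corresponds to the part of ours in
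cohomological degree zero.

Kabanov and Kimura also asked about the role, for general $V$, of the
coordinates on the ``very large'' phase space beyond those dual to the $\kappa$
classes. We determine all of them (Thm.~\ref{thm:space}). The ones invisible
on constant maps are dual to a part of the Lawson homology of one-cycles. For
curves, surfaces, flag varieties, toric varieties and rationally connected
threefolds they reduce to the classes $\kappa_{-1}(\gamma)$, and the ordinary
potential determines all the twisted ones. For a very general quintic
threefold there are infinitely many others, so the obvious extension of the
Manin--Zograf conjecture to all targets is false.

The first section sets up a way to evaluate cohomology classes at points,
which lets us ignore the singularities of the moduli spaces.

The second section introduces multiplicative classes and the Chow varieties.

The third section treats the $\kappa$ and Hodge classes, and Teleman's theorem.

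The fourth section contains the classification of multiplicative classes.

The fifth section gives the change of coordinates.

The last section describes the very large phase space of $V$.

\section{Technical Preliminaries}
\label{tech}

By a \emph{space} we mean a proper Deligne--Mumford stack over $\nc$ with
projective coarse moduli scheme. A space has the same cohomology as its coarse
scheme and as the seminormalization of that scheme, and we pass between the
three without comment. With $W$ the weight filtration, put
\[
\Hb^k(X):=H^k(X)/W_{k-1}H^k(X).
\]
Let $X_\bullet\to X$ be a proper hypercovering by smooth projective schemes.
Any surjection $X_0\to X$ from a smooth projective scheme extends to one. By
Deligne \cite[Sec.~8.1--8.2]{De}, the spectral sequence
$H^q(X_p)\Rightarrow H^{p+q}(X)$ degenerates at $E_2$ and induces the weight
filtration. In particular, the sequence
\begin{equation}\label{eq:deligne}
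0\to \Hb^k(X)\to H^k(X_0)\xrightarrow{\ d_0^*-d_1^*\ } H^k(X_1)
\end{equation}
is exact. Thus $\Hb^\bullet(X)$ is the quotient of $H^\bullet(X)$ by the ideal
of classes which vanish on every smooth projective variety mapping to $X$. Its
dual $\Hb_\bullet(X)\subset H_\bullet(X)$ is spanned by the images of the
homology of such varieties. This dual contains all algebraic cycle classes, is
a module over $\Hb^\bullet(X)$, and is preserved by push-forwards and cross
products.

Fix an algebraically closed field $K$ of infinite transcendence degree over
$\nc$. A \emph{model} is a smooth connected projective complex variety $B$
with a $\nc$-embedding $\nc(B)\subset K$. The embedding is a $K$-point of $B$,
which we call its generic point. Models form a directed system under
morphisms preserving generic points. These morphisms are surjective, hence
injective on cohomology. Put $\mathbf H:=\varinjlim H^\bullet(B)$.

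Let $X$ be a space and $x\in X(K)$. Since $X$ has a finite cover by a scheme,
resolution of singularities provides a model $B$ and a morphism $B\to X$ taking
the generic point to $x$. If $x$ is defined over an algebraically closed field
$\nc\subset K_0\subset K$, one may take $\nc(B)\subset K_0$.

\begin{df}
The \emph{value} $\alpha(x)\in\mathbf H\otimes R$ of
$\alpha\in\Hb^\bullet(X)\otimes R$ at $x$ is the pull-back of $\alpha$ to such
a model $B$.
\end{df}

Two choices induce the same map to the coarse scheme on a common model, so the
value is well defined. It respects products, and
$(f^*\alpha)(y)=\alpha(f(y))$. We call a function $X(K)\to\mathbf H\otimes R$
\emph{regular} if it is the function of values of a class.

\begin{lm}\label{lm:descent}
\textup{(a)} A class in $\Hb^\bullet(X)\otimes R$ is determined by its values.

\textup{(b)} Let $f:Y\to X$ be a surjective morphism of spaces. A function
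$\varphi$ on $X(K)$ is regular if $\varphi\circ f$ is regular.
\end{lm}

\begin{proof}
Every component of $X_0$ can be made into a model, so (a) follows from
\eqref{eq:deligne}. For (b) choose $X_0\to X$ to factor through $Y$. The
pull-back of $\varphi$ to $X_0$ is then given by a class. The two pull-backs
of this class to $X_1$ have the same values, hence coincide by (a). Now apply
\eqref{eq:deligne}.
\end{proof}

The operator in the next lemma is modeled on the modified diagonal of
Gross--Schoen \cite{GS}.

\begin{lm}\label{lm:cube}
Let $\pi:\X\to B$ be a morphism of projective schemes with connected fibers
and a section $\sigma$. Let $\X^m$ be its $m$-th fiber power, and let
$\epsilon_i:\X^m\to\X^m$ replace the $i$-th coordinate by $\sigma$. Then
$\prod_{i=1}^m(1-\epsilon_i^*)$ vanishes on $H^k(\X^m)$ for $k<m$.
\end{lm}

\begin{proof}
The endomorphism $1-(\sigma\pi)^*$ of $R\pi_*\nq$ is zero on $\pi_*\nq=\nq$,
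so it factors through $\tau_{\ge1}R\pi_*\nq$. By the K\"unneth formula for
proper maps, $H^k(\X^m)=H^k(B,(R\pi_*\nq)^{\otimes m})$, and our operator is
induced by the $m$-th tensor power of this endomorphism. It therefore factors
through $H^k(B,(\tau_{\ge1}R\pi_*\nq)^{\otimes m})$. This group is zero, since
the complex has no cohomology sheaves in degrees below $m$.
\end{proof}

\begin{lm}\label{lm:etale}
Let $\E\to Y$ and $\X\to Y$ be flat projective families of nodal curves over a
variety, with $\X$ irreducible. Let $p:\E\to\X$ be a $Y$-morphism which is
finite of degree $d$ on the generic fibers. Then $p$ is finite \'etale of
degree $d$ over an open set $\X^\circ\subset\X$ which is dense in every fiber.
\end{lm}

\begin{proof}
Let $\X^\circ$ be the complement of the image of the locus where $p$ is not
\'etale. Both families are flat, so $p$ is \'etale wherever the map of fibers
$p_y$ is. In characteristic zero the locus where $p_y$ is not \'etale has
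finite image. Finally, $\X^\circ$ is connected, so the degree is constant.
\end{proof}

\section{Stable Maps and One-Cycles}
\label{maps}

A triple $(g,n,\beta)$ is \emph{stable} if $\beta\ne0$ or $2g-2+n>0$. We have
the gluing morphisms
\begin{align*}
\rho&:\M_{g_1,n_1+1}(V,\beta_1)\times_V\M_{g_2,n_2+1}(V,\beta_2)
\to\M_{g,n}(V,\beta),\\
\rho_0&:\M_{g-1,n+2}(V,\beta)\times_{V\times V}V\to\M_{g,n}(V,\beta).
\end{align*}

\begin{df}\label{df:mult}
A \emph{multiplicative class} is a collection of even $S_n$-invariant classes
$c_{g,n,\beta}\in\Hb^\bullet(\M_{g,n}(V,\beta))\otimes R$, indexed by the
stable triples with $n\ge1$, such that
\[
\rho^*c_{g,n,\beta}=c_{g_1,n_1+1,\beta_1}\,c_{g_2,n_2+1,\beta_2},\qquad
\rho_0^*c_{g,n,\beta}=c_{g-1,n+2,\beta}
\]
on the sources of $\rho$ and $\rho_0$. It is \emph{nondegenerate} if
$c_{0,3,0}\in H^\bullet(V)\otimes R$ is invertible. An \emph{additive class},
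of any parity, is defined in the same way with a sum in place of the product.
\end{df}

A system satisfying these identities in $H^\bullet$ has an image in
$\Hb^\bullet$ which is a multiplicative class. Its cap product with the
virtual fundamental class depends only on that image.

In terms of values, the definition says the following. The value of $c$ at a
pointed stable map over $K$ is the product of its values at the components of
the normalized curve, each marked by all of its special points.

\begin{rem}
The restriction $n\ge1$ is needed already for $V=pt$, since a multiple of the
point class can be added to $c_{g,0,0}$ without affecting the gluing
identities. The unpointed spaces contribute only to the term of the potential
which is independent of the phase space coordinates.
\end{rem}

Let $\CC_\beta$ be the Chow variety of effective one-cycles of class
$\beta\in H_2(V,\nz)$ \cite[Sec.~I.3]{Ko}. It is projective, its $K$-points
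are the effective cycles of class $\beta$ on $V_K$, and $\CC_0$ is a point.
Addition of cycles $a:\CC_\beta\times\CC_{\beta'}\to\CC_{\beta+\beta'}$ makes
$\CC:=\coprod\CC_\beta$ a commutative monoid. On seminormalizations there are
morphisms
\[
\cyc:\M_{g,n}(V,\beta)\to\CC_\beta,\qquad (f:C\to V)\mapsto f_*[C].
\]
They are unchanged by forgetting marked points, and they turn gluing into
addition.

\begin{df}
A \emph{multiplicative class on $\CC$} is a collection of even classes
$\chi_\beta\in\Hb^\bullet(\CC_\beta)\otimes R$ with $\chi_0=1$ and
$a^*\chi_{\beta+\beta'}=\chi_\beta\times\chi_{\beta'}$. Additive classes on
$\CC$ are defined similarly.
\end{df}

Clearly $\cyc^*\chi$ is a multiplicative class which equals $1$ for $\beta=0$.

\section{Tautological Classes}
\label{taut}

Let $\pi:\M_{g,n+1}(V,\beta)\to\M_{g,n}(V,\beta)$ be the universal curve. It
is a flat projective local complete intersection morphism. Denote by $T_\pi$
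its virtual relative tangent bundle, and by $\pi_*$ the flat push-forward in
cohomology \cite[Sec.~1]{KK}. Both commute with base change.

\begin{df}
For $\gamma\in H^\bullet(V)\otimes R$, $a\ge-1$ and $k\ge1$, put
\[
\kappa_a(\gamma):=\pi_*\bigl(\psi_{n+1}^{a+1}\,ev_{n+1}^*\gamma\bigr),\qquad
\mu_{2k-1}(\gamma):=\pi_*\bigl(\td_{2k}(T_\pi)\,ev_{n+1}^*\gamma\bigr).
\]
For $s=\sum_{a\ge0}s_az^a$ and $u=\sum_{k\ge1}u_kz^{2k-1}$ we write
$\kappa(s):=\sum\kappa_a(s_a)$ and $\mu(u):=\sum\mu_{2k-1}(u_k)$. These sums
are finite on each moduli space.
\end{df}

On $\M_{g,n}(V,0)=\M_{g,n}\times V$ the two classes are $\kappa_a\otimes\gamma$
and $\ch_{2k-1}\otimes\gamma$, where $\ch_j$ denotes the Chern character of the
Hodge bundle.

\begin{lm}\label{lm:additive}
The classes $\kappa_a(\gamma)$ and $\mu_{2k-1}(\gamma)$ are additive.
Moreover, $\pi^*\mu_{2k-1}(\gamma)=\mu_{2k-1}(\gamma)$ and
$\pi^*\kappa_{-1}(\gamma)=\kappa_{-1}(\gamma)$ in $\Hb^\bullet$.
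\end{lm}

\begin{proof}
The additivity of $\kappa_a(\gamma)$ is \cite[Lem.~3.3]{KK}. The remaining
assertions may be checked on a family $\pi:\X\to B$ with smooth projective
base. The Riemann--Roch transformation takes $\OO_\X$ to
$\td(T_\pi)\,\pi^*\td(T_B)\cap[\X]$ and commutes with proper push-forward
\cite[Sec.~18.3]{Fu}. If $\nu:\X'\to\X$ separates the branches along a section
$\sigma$ of nodes, then $\nu_*\OO_{\X'}/\OO_\X\cong\sigma_*\OO_B$. Hence
\[
\nu_*\bigl(\td(T_{\pi\nu})\cap[\X']\bigr)=\td(T_\pi)\cap[\X]+\sigma_*[B].
\]
The last term has codimension one and so does not affect $\td_{2k}$. If
instead $\nu$ is the contraction caused by forgetting a marked point, then
$R\nu_*\OO_{\X'}=\OO_\X$, and the same formula holds without the last term. It
remains to cap with $ev^*\gamma$ and push forward to $B$.
\end{proof}

The next proposition is Teleman's \cite[Prop.~8.10]{Te}, and so is the method
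of proof. We include the argument because we need classes of odd degree and
have no data for $n=0$.

\begin{prop}\label{prop:point}
Let $V$ be a point and $R=\nq$. There are no nonzero additive classes of odd
degree. The additive classes of degree $2j$ have the basis $\kappa_j$ if $j$ is
even, and the basis $\kappa_j,\ch_j$ if $j$ is odd.
\end{prop}

\begin{proof}
Let $l$ be additive of degree $k$. If $k=0$, restriction to a maximally
degenerate curve gives $l_{g,n}=(2g-2+n)\,l_{0,3}=l_{0,3}\,\kappa_0$. Let
$k>0$. By \cite{Ha,Lo,MW} there is $G\ge2$ such that, for $g\ge G$ and all $n$,
the ring $H^\bullet(\MM_{g,n})$ agrees in degrees at most $k$ with the
polynomial ring $\nq[\kappa_1,\kappa_2,\dots;\psi_1,\dots,\psi_n]$.

We first reduce to the case where $l$ vanishes on $\MM_{g,n}$ for all
$g\ge G$. For odd $k$ this is automatic. Let $k=2j$, and write the restriction
of $l_{g,n}$ as a polynomial $P_{g,n}(\kappa;\psi)$, symmetric in the $\psi_i$.
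The class $l_{g,n}-P_{g,n}$ vanishes on $\MM_{g,n}$, so on the open stratum of
a boundary divisor it is a multiple of the Euler class of the normal bundle.
For $g_1,g_2\ge G$ and $n_1+n_2\ge1$ this gives
\[
P_{g_1+g_2,n_1+n_2}(\kappa'+\kappa'';x,y)=
P_{g_1,n_1+1}(\kappa';x,z)+P_{g_2,n_2+1}(\kappa'';y,-z).
\]
Differentiate in $z$, with $(g_2,n_2)=(G,1)$. One finds that
$\partial_zP_{g_1,n_1+1}$ is an even function of $z$ alone, independent of
$(g_1,n_1)$. Hence $P_{g,n}=Q_{g,n}(\kappa)+b\sum\psi_i^j$, with $b=0$ for
even $j$. Setting $\kappa'=0$ or $\kappa''=0$ shows that all $Q_{g,n}$ equal a
single polynomial $Q$. Since $Q(\kappa'+\kappa'')=Q(\kappa')+Q(\kappa'')$, it
is a multiple of $\kappa_j$. For odd $j$, the restriction of $\ch_j$ is a
nonzero multiple of $\kappa_j-\sum\psi_i^j$ by \cite{Mu}. Thus the listed
classes are independent on $\MM_{G,1}$, and subtracting a combination of them
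achieves the reduction.

We now prove $l_{g,n}=0$ by induction on $3g-3+n$. Let $U\subset\M_{g+G,n}$ be
the open set where the component carrying the last marked point has geometric
genus $g_0\ge G$. Let $n_0$ be the number of special points on its
normalization, and let $v_0$ be its vertex in the dual graph. Stratify $U$ by
the graph obtained by contracting all edges not incident to $v_0$. The strata
are smooth and of the form
\[
\Bigl[\Bigl(\MM_{g_0,n_0}\times\prod_{v\ne v_0}\M_{g(v),n(v)}\Bigr)
\Big/\operatorname{Aut}\Bigr].
\]
The number $3g_0-3+n_0$ drops strictly on the boundary of a stratum, so we may
adjoin the strata one at a time in decreasing order of this number. The last
one is $N=\M_{g,n}\times\MM_{G,2}$.

For any other stratum, lowering $g_0$ by $G$ produces a stable graph of type
$(g,n)$. The factors with $v\ne v_0$ therefore have dimension less than
$3g-3+n$, and $l$ vanishes on the stratum by additivity and induction. The
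Euler class of the normal bundle is a product of factors $-\psi-\psi'$, each
involving a free generator of $H^\bullet(\MM_{g_0,n_0})$. Multiplication by it
is thus injective into degree $k$. By the Gysin sequence, a class of degree $k$
which vanishes on a stratum and on the union of the preceding ones vanishes on
their union. It follows that $l_{g+G,n}$ vanishes on $U-N$.

Consequently its restriction $l_{g,n}\otimes1$ to $N$ equals
$(\psi_n+\psi')\alpha$ for some $\alpha$, where $\psi'$ is the class at the
node on $\MM_{G,2}$. In the relevant degrees $\psi'$ is a polynomial variable,
and $l_{g,n}\otimes1$ does not involve it. Hence $\alpha=0$ and $l_{g,n}=0$.
\end{proof}

\section{Multiplicative Classes}
\label{mult}

In this section we determine all nondegenerate multiplicative classes.

\begin{thm}\label{thm:class}
Let $V$ be a smooth connected projective variety. The nondegenerate
multiplicative classes are exactly the classes
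\begin{equation}\label{eq:class}
c_{g,n,\beta}=r^{2g-2+n}\,\exp\bigl(\kappa(s)+\mu(u)\bigr)\,\cyc^*\chi_\beta .
\end{equation}
Here $r$ is an even unit of $R$, the coefficients $s_a$ $(a\ge0)$ and $u_k$
$(k\ge1)$ are even elements of $H^\bullet(V)\otimes R$ with
$s_0\in H^{>0}(V)\otimes R$, and $\chi$ is a multiplicative class on $\CC$. The
data $(r,s,u,\chi)$ are uniquely determined by $c$.
\end{thm}

\begin{rem}
We do not assume that $c_{g,n,\beta}$ is invertible for $\beta\ne0$.
Nondegeneracy cannot be dropped: for $V=pt$, Norbury's class $\Theta$ \cite{No}
is multiplicative, with $\Theta_{0,3}=0$ and $\Theta_{1,1}\ne0$.
\end{rem}

The proof takes three lemmata.

\begin{lm}\label{lm:constant}
Let $c$ be a nondegenerate multiplicative class. There are unique $r,s,u$ for
which \eqref{eq:class} holds when $\beta=0$.
\end{lm}

\begin{proof}
Let $r$ be the component of $c_{0,3,0}$ in $H^0(V)\otimes R$. Restriction to a
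maximally degenerate curve shows that the degree zero component of $c_{g,n,0}$
is $r^{2g-2+n}$. The classes
\[
l_{g,n}:=\log\bigl(r^{2-2g-n}c_{g,n,0}\bigr)\in
H^\bullet(\M_{g,n})\otimes H^\bullet(V)\otimes R
\]
are therefore defined, and they are additive under gluing. Expand them in a
homogeneous $\nq$-basis of $H^\bullet(V)\otimes R$, and apply
Prop.~\ref{prop:point} to each coefficient. In a given degree only finitely
many basis vectors occur, because an additive class of that degree is
determined by its value on a single moduli space.
\end{proof}

By Lem.~\ref{lm:additive} the class $r^{2g-2+n}\exp(\kappa(s)+\mu(u))$ is
multiplicative and invertible, so we may divide by it. \emph{In the next two
lemmata we assume that $c_{g,n,0}=1$ for all $g$ and $n$.}

Let $C$ be a smooth connected projective curve over $K$ with a nonconstant map
to $V_K$. For a nonempty finite set $S\subset C(K)$, denote by $c(C,S)$ the
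value of $c$ at this map with $S$ as the set of marked points. The following
argument is akin to the contractibility of the Ran space
\cite[Sec.~3.4]{BD}.

\begin{lm}\label{lm:marks}
The value $c(C,S)$ does not depend on $S$.
\end{lm}

\begin{proof}
It suffices to show that $c(C,S\cup\{x\})=c(C,S)$ for $x\notin S$. Extend the
pointed map to a family of stable maps $\X\to B$ of type $(g,n,\beta)$ over a
model, and let $\sigma$ be its first marked section. For $m\ge1$ put
\[
Y_m:=B\times_{\M_{g,n}(V,\beta)}\M_{g,n+m}(V,\beta).
\]
The images of the $m$ new marked points define a surjection $Y_m\to\X^m$.

Take a $K$-point of $Y_m$ over $(b;x_1,\dots,x_m)$. Its curve is obtained from
$\X_b$ by inserting rational components on which the map to $V$ is constant.
All components with constant map contribute the factor $1$ to the value of $c$.
The remaining components are components of $\X_b$. Their special points are the
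old ones together with the nonspecial $x_i$ lying on them. Hence the value of
$c$ depends only on $b$ and the set $\{x_1,\dots,x_m\}$. By
Lem.~\ref{lm:descent}, the class $c$ descends to a class
$\varphi\in\Hb^\bullet(\X^m)\otimes R$.

Evaluate $\prod(1-\epsilon_i^*)\varphi$ at $(b;x,\dots,x)$, where $b$ is the
generic point. Of the $2^m$ terms, the one in which all coordinates have been
replaced by $\sigma$ is $(-1)^mc(C,S)$. Each of the others is
$\pm c(C,S\cup\{x\})$, and their signs add up to $-(-1)^m$. By
Lem.~\ref{lm:cube}, the difference $c(C,S)-c(C,S\cup\{x\})$ vanishes in
degrees less than $m$. Since $m$ is arbitrary, it is zero.
\end{proof}

\begin{nota}
We write $c(C)$ for this common value, and put $c(C)=1$ if the map is constant.
For any projective curve $D$ over $K$ with a map to $V_K$, we let $c(D)$ be the
product of $c(C)$ over the components $C$ of the normalization of $D_{red}$.
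\end{nota}

For a pointed stable map, $c(D)$ is the value of $c$. More generally, let
$\E\to Y$ be a family of pointed stable maps to a projective scheme which is
equipped with a morphism to $V$. Composing with this morphism and stabilizing
\cite{BM} removes only components that are contracted in $V$. Therefore
\begin{equation}\label{eq:regular}
y\mapsto c(\E_y)\quad\text{is a regular function on }Y(K).
\end{equation}

The next lemma is the main step. We present a cover as a spectral curve, in
the sense of \cite{BNR}, and deform it to a split one. For a single cover, a
deformation by linear equivalence on a ruled surface is used in \cite{KT}. Here
the deformation has to be controlled over every point of a complete base.

\begin{lm}\label{lm:cover}
Let $p:C'\to C$ be a morphism of degree $d\ge1$ between smooth connected
projective curves over $K$, and let $C\to V_K$ be nonconstant. Then
$c(C')=c(C)^d$.
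\end{lm}

\begin{proof}
Mark a point on each curve. Extend $C\to V_K$ to a family of stable maps
$\X\to B$ over a model. Regard $C'$ as a stable map to the projective variety
$\X$, and extend it as well. After enlarging the model and pulling back $\X$,
we get a family $\X'\to B$ and a $B$-morphism $p:\X'\to\X$. Both total spaces
are irreducible and normal, being nodal families over a smooth base with smooth
connected geometric generic fiber. By \eqref{eq:regular} there are classes
$\alpha_0,\alpha_1\in H^\bullet(B)\otimes R$ with
\[
\alpha_0(b)=c(\X'_b),\qquad \alpha_1(b)=c(\X_b)^d\qquad
\text{for all }b\in B(K).
\]
We must show that $\alpha_0=\alpha_1$.

\emph{Two spectral curves.} Put $N=\dim B+1$. Choose a very ample line bundle
$A_0$ on $\X$ with $p_*\OO_{\X'}\otimes A_0$ globally generated, and set
$A=A_0^{\otimes N}$. Global sections of $A$, and of $p_*p^*A$, can then be
prescribed arbitrarily at any $N$ distinct points. A section
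$\phi\in H^0(\X',p^*A)$ has a characteristic polynomial
\[
P_0(w)=w^d+a_1w^{d-1}+\dots+a_d,\qquad a_i\in H^0(\X,A^{\otimes i}).
\]
Its coefficients are regular because $p_*\OO_{\X'}$ is a finite
$\OO_\X$-algebra and $\X$ is normal. At a point of the open set $\X^\circ$ of
Lem.~\ref{lm:etale}, the roots of $P_0$ are the values of $\phi$ at the $d$
preimages.

Let $\Gamma$ be a component of a closed fiber of $\X\to B$. Testing at $N$
points of $\Gamma\cap\X^\circ$ shows that the sections $\phi$ for which the
discriminant of $P_0$ vanishes on $\Gamma$ form a set of codimension at least
$N$. Since $N>\dim B$, for general $\phi$ the discriminant vanishes on no
component of any fiber. For the same reason a general $v\in H^0(\X,A)$ vanishes
on no component of any fiber. Fix such $\phi$ and $v$, and put
$P_1(w)=w^d-v^d$.

\emph{The pencil.} The equation $(1-\lambda)P_0(w)+\lambda P_1(w)=0$ is monic
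in $w$. It defines a subscheme
\[
\Sp\subset\operatorname{Tot}(A)\times\na^1
\]
which is finite and flat of degree $d$ over $\X\times\na^1$. By the choice of
$\phi$ and $v$, the map $\Sp_{b,\lambda}\to\X_b$ is \'etale outside a finite
set for every $b\in B(K)$ and $\lambda\in\{0,1\}$. The same then holds over the
generic point of $B\times\na^1$. All these curves map to $V$ through $\X$.

The section $\phi$ maps the components of $\X'_b$ not contracted by $p$
birationally onto the components of $\Sp_{b,0}$, and this correspondence is
bijective. The curve $\Sp_{b,1}$ is the union of $d$ copies of $\X_b$ with no
common component. Thus
\begin{equation}\label{eq:ends}
c(\Sp_{b,\lambda})=\alpha_\lambda(b)\qquad
\text{for all }b\in B(K),\ \lambda\in\{0,1\}.
\end{equation}

\emph{Stable reduction.} Make $B\times\np^1$ into a model over $B$. Normalize
the geometric generic fiber of $\Sp\to B\times\na^1$ and mark a point on each
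component, working over the algebraic closure of $\nc(B\times\np^1)$ in $K$.
The components are stable maps to the projective completion of
$\operatorname{Tot}(A)$. They extend to families of stable maps over a model
$Y$ for which $Y\to B\times\np^1$ is generically finite, say of degree $e$. Let
$\E\to Y$ be the disjoint union of these families. By \eqref{eq:regular} there
is $\alpha\in H^\bullet(Y)\otimes R$ with $\alpha(y)=c(\E_y)$.

Over the preimage of $B\times\na^1$ in $Y$, the family $\E$ maps into the
pull-back of $\Sp$, because its generic fiber does and is dense. This map is
proper, and its image contains the generic fiber of the pull-back of $\Sp$,
which is dense by flatness. So it is surjective.

Let $y\in Y(K)$ lie over $(b,\lambda)$ with $\lambda\in\{0,1\}$. A general
point of any component of $\X_b$ has exactly $d$ preimages in
$\Sp_{b,\lambda}$. By Lem.~\ref{lm:etale} it also has exactly $d$ preimages in
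$\E_y$. The surjection $\E_y\to\Sp_{b,\lambda}$ is therefore bijective over
such a point. It follows that the components of $\E_y$ not contracted in $\X_b$
correspond bijectively and birationally to those of $\Sp_{b,\lambda}$. The
other components have constant map to $V$. By \eqref{eq:ends},
\[
\alpha(y)=c(\E_y)=c(\Sp_{b,\lambda})=\alpha_\lambda(b).
\]

\emph{Conclusion.} Let $q:Y\to B$ be the projection, and let $Y_\lambda$ be the
fiber of $Y\to\np^1$, regarded as a Cartier divisor. For $\lambda\in\{0,1\}$,
Lem.~\ref{lm:descent}(a) shows that $\alpha=q^*\alpha_\lambda$ in
$\Hb^\bullet(Y_\lambda)\otimes R$. As $[Y_\lambda]$ is an algebraic cycle,
\[
q_*\bigl(\alpha\cap[Y_\lambda]\bigr)=\alpha_\lambda\cap q_*[Y_\lambda]
=e\,\alpha_\lambda\cap[B].
\]
The cycles $[Y_0]$ and $[Y_1]$ are homologous in $Y$. By Poincar\'e duality on
$B$ we get $\alpha_0=\alpha_1$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:class}]
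The classes \eqref{eq:class} are multiplicative by Lem.~\ref{lm:additive}, and
they are nondegenerate. For the converse and for uniqueness,
Lem.~\ref{lm:constant} allows us to assume that $c_{g,n,0}=1$.

For an effective cycle $Z=\sum m_iZ_i$ on $V_K$, with the $Z_i$ integral, define
\[
\chi(Z):=\prod_i c(Z_i)^{m_i}.
\]
Then $\chi(Z+Z')=\chi(Z)\chi(Z')$. By Lemmata~\ref{lm:marks} and
\ref{lm:cover}, the value of $c$ at any pointed stable map $f:C\to V_K$ is
$\chi(f_*[C])$. No other function has these two properties.

It remains to see that $\chi$ is regular on $\CC_\beta$. Take a generic
$K$-point of an irreducible component of $\CC_\beta$, and write the
corresponding cycle as a sum of integral curves, with repetitions. Their
normalizations show that this point is in the image of a morphism
\[
\textstyle\sum\cyc:\ \prod_j\M_{g_j,1}(V,\beta_j)\to\CC_\beta .
\]
The image is closed, so it contains the component. Hence finitely many such
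morphisms cover $\CC_\beta$. The pull-back of $\chi$ under each of them is
given by the class $\prod_jc_{g_j,1,\beta_j}$. By Lem.~\ref{lm:descent}(b),
$\chi$ is regular. By Lem.~\ref{lm:descent}(a), it is a multiplicative class on
$\CC$ and $c=\cyc^*\chi$.
\end{proof}

From now on we extend $c$ to $n=0$ by the formula \eqref{eq:class}.

\section{The Change of Coordinates}
\label{change}

We first enlarge the Novikov ring. Curve counts with values in the homology of
cycle spaces appear, for example, in \cite{Pa}.

\begin{df}
Let $\Lambda:=\prod_\beta\bigl(\Hb_\bullet(\CC_\beta)\otimes R\bigr)$, with the
product induced by addition of cycles.
\end{df}

The product is defined because a class $\beta$ has only finitely many
effective decompositions. Taking the degree of the zero-dimensional part gives
a homomorphism $\deg$ from $\Lambda$ to the usual Novikov ring of series
$\sum a_\beta q^\beta$. If $\chi$ is a multiplicative class on $\CC$, the
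projection formula shows that $x\mapsto\chi\cap x$ is an $R$-algebra
endomorphism of $\Lambda$. We regard it as a change of the Novikov variables.
For example, $\chi_\beta=\exp\int_\beta\gamma$ induces
$q^\beta\mapsto e^{\int_\beta\gamma}q^\beta$.

Let $\tf=\sum_{d\ge0}t_d^\alpha e_\alpha z^d$, where $\{e_\alpha\}$ is a
homogeneous basis of $H^\bullet(V)$ and the formal variable $t_d^\alpha$ has
the parity of $e_\alpha$. For any series $T=\sum T_dz^d$ with coefficients in
$H^\bullet(V)$ we write $T(\psi_i):=\sum\psi_i^d\,ev_i^*T_d$.

\begin{df}
The \emph{potential} of $c$ in genus $g$ is
\[
\F_g^c(\tf):=\sum_{n,\beta}\frac1{n!}\,\cyc_*\Bigl(c_{g,n,\beta}
\prod_{i=1}^n\tf(\psi_i)\cap[\M_{g,n}(V,\beta)]^{virt}\Bigr),
\]
summed over stable triples. It has coefficients in $\Lambda$. Put
$\Z^c:=\exp\sum_g\hbar^{g-1}\F_g^c$. We write $\F_g,\Z$ when $c=1$, and
$\F_g^u,\Z^u$ when $c=\exp\mu(u)$. The corresponding numerical potentials,
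obtained by applying $\deg$, are denoted by $F_g^c$, $F_g$, $F_g^u$.
\end{df}

Thus $F_g$ is the usual large phase space potential. Let $\partial_T$ be the
derivative along the vector $T$, and $\partial^2_\Theta$ the second derivative
along the two-tensor $\Theta$. Let $\Delta\in H^\bullet(V)^{\otimes2}$ be the
class of the diagonal. With $B_{2k}$ the Bernoulli numbers, put
\[
\widehat u:=\sum_{k\ge1}\frac{B_{2k}}{(2k)!}\Bigl(
\partial_{u_kz^{2k-1}(z-\tf)}+\frac\hbar2\sum_{i+j=2k-2}(-1)^i\,
\partial^2_{(u_kz^i\otimes z^j)\Delta}\Bigr).
\]

\begin{thm}\label{thm:change}
Let $V$ be a smooth connected projective variety, and let $c$ be any
nondegenerate multiplicative class. Let $(r,s,u,\chi)$ be its data from
Thm.~\ref{thm:class}. Then, for every $g\ge0$,
\begin{equation}\label{eq:change}
\F_g^c(\tf)=r^{2g-2}\;\chi\cap
\F_g^u\bigl(r\,\tf+z(1-e^{-s(z)})\bigr),
\qquad\text{where}\quad \Z^u=e^{\widehat u}\,\Z .
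\end{equation}
Each coefficient in these formulas is a finite sum.
\end{thm}

\begin{rem}
Take $u=0$, $\chi=1$, $\tf=t_0^\alpha e_\alpha$, and $r=\exp s_0^0$ with $s_0^0$
a formal variable. The dilaton equation absorbs $r$ into $s_0$, and applying
$\deg$ gives \cite[Thm.~5.4]{KK}. (In genus one this step produces the
constant $s_0^0\int_Vc_{top}(V)/24$, since $(1,0,0)$ is unstable.)
\end{rem}

We treat the $\kappa$ and the Hodge factors in turn. The two computations are
those of \cite{KK,To} and of \cite{FP,CG}. We repeat them in order to check
that they hold with values in $\Lambda$.

\begin{lm}\label{lm:kappa}
Let $T=z(1-e^{-s})$, and let $\pi_m$ forget the last $m$ marked points. Then on
$\M_{g,n}(V,\beta)$ one has
\[
\exp\kappa(s)=\sum_{m\ge0}\frac1{m!}\,
\pi_{m*}\bigl(T(\psi_{n+1})\cdots T(\psi_{n+m})\bigr).
\]
\end{lm}

\begin{proof}
Since $s_0\in H^{>0}(V)\otimes R$, the $m$-th term has degree at least $m$, so
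the sum is finite. For even series $T_1,\dots,T_m$ divisible by $z$, put
$[T_1,\dots,T_m]:=\pi_{m*}\prod T_j(\psi_{n+j})$. By \cite[Lem.~5.9]{KK},
\[
[T_1,\dots,T_m]\,\kappa(s)=[T_1,\dots,T_m,zs]-\sum_j[T_1,\dots,T_js,\dots,T_m].
\]
The series $T^\epsilon=z(1-e^{-\epsilon s})$ satisfies
$dT^\epsilon/d\epsilon=zs-T^\epsilon s$. Hence the polynomial
$E(\epsilon)=\sum_m[T^\epsilon,\dots,T^\epsilon]/m!$ satisfies
$E'=\kappa(s)E$ and $E(0)=1$.
\end{proof}

\begin{lm}\label{lm:hodge}
One has $\Z^u=e^{\widehat u}\Z$.
\end{lm}

\begin{proof}
On the universal curve of a versal family of pointed nodal curves, Mumford's
calculation \cite{Mu} gives
\[
\frac{(2k)!}{B_{2k}}\td_{2k}(T_\pi)=\psi_{n+1}^{2k}
-\sum_{i=1}^n\sigma_{i*}\psi_i^{2k-1}
+\frac12\,\iota_*\sum_{i+j=2k-2}(-1)^i\psi_+^i\psi_-^j .
\]
Here $\psi_{n+1}=c_1(\omega_\pi(\sum\sigma_i))$, the $\sigma_i$ are the marked
sections, and $\iota$ is the map from the locus of nodes with ordered branches.
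We intersect this with the virtual class as in \cite[Sec.~1.2]{FP}, multiply by
$ev_{n+1}^*u_k$, and push forward. The virtual class of the universal curve is
the flat pull-back of that of the base. On the locus of nodes one obtains the
virtual classes of the pieces, cut by the diagonal \cite{BM,FP}.

By Lem.~\ref{lm:additive}, the class $\exp\mu(\epsilon u)$ is compatible with
forgetting a point and with gluing. So is the map $\cyc$. Moreover,
$\psi_{n+1}\,\pi^*\psi_i=\psi_{n+1}\,\psi_i$. The three terms above therefore
act on $\Z^{\epsilon u}$ as $\partial_{u_kz^{2k}}$, as
$-\partial_{u_kz^{2k-1}\tf}$, and as the second order term of $\widehat u$. The
first of these operators also produces terms from $\M_{0,3}(V,0)$ and
$\M_{1,1}(V,0)$, which are not universal curves. These terms vanish, because
$\psi^{2k}=0$ there. Thus
\[
\frac{d}{d\epsilon}\Z^{\epsilon u}=\widehat u\,\Z^{\epsilon u}.
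\]
For a fixed class $\beta$ and a fixed monomial in $\hbar^{\pm1}$ and $\tf$, the
coefficient of $\Z^{\epsilon u}$ is a polynomial in $\epsilon$. Taylor's
formula finishes the proof.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:change}]
Insert \eqref{eq:class} into the definition of $\F_g^c$. By the projection
formula, the factor $\cyc^*\chi$ becomes $\chi\cap{}$. The factor $r^{2g-2+n}$
gives $r^{2g-2}$ and replaces $\tf$ by $r\tf$. Expand $\exp\kappa(s)$ by
Lem.~\ref{lm:kappa}. The class $\exp\mu(u)$, the virtual class and the map
$\cyc$ are compatible with $\pi_m$. Forgetting one point at a time shows that
$\pi_m^*\psi_i$ and $\psi_i$ agree after multiplication by
$\psi_{n+1}\cdots\psi_{n+m}$. The term with indices $(n,m,\beta)$ is therefore
\[
\frac1{n!\,m!}\cyc_*\Bigl(e^{\mu(u)}\prod_{i=1}^n r\tf(\psi_i)
\prod_{j=1}^mT(\psi_{n+j})\cap[\M_{g,n+m}(V,\beta)]^{virt}\Bigr),
\]
and it vanishes for large $m$. These are all the terms of $\F^u_g(r\tf+T)$ for
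which $(g,n,\beta)$ is stable.

The remaining terms have $\beta=0$, and they vanish. If $g=0$ and $n\le2$, the
degree in the $\psi$ classes is at least $m>\dim\M_{0,n+m}$. If $g=1$ and
$n=0$, it is at least $m=\dim\M_{1,m}$. In that case only the summand
$c_{top}(V)$ of the virtual class and the linear term $(1-e^{-s_0})z$ of $T$
can contribute. Their product is zero, since $s_0$ has positive degree.
Together with Lem.~\ref{lm:hodge}, this proves the theorem.
\end{proof}

\section{The Very Large Phase Space}
\label{space}

Let $L(V)$ be the vector space of additive classes with $R=\nq$. For $V=pt$ it
is the parameter space of the very large phase space of \cite{MZ}. We now
compute it for all $V$.

The Lawson homology of one-cycles is $L_1H_{k+2}(V):=\pi_k(\Omega B\CC)$, where
$\Omega B\CC$ is the group completion of the monoid $\CC$. For $k=0$ it is the
group $A_1(V)$ of one-cycles modulo algebraic equivalence \cite{Fr}. There is a
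cycle map $\cl:L_1H_{k+2}(V)\to H_{k+2}(V,\nz)$ \cite{FM1}.

Let $I$ be the augmentation ideal of the Pontryagin ring $H_\bullet(\CC)$.
Inverting $\pi_0(\CC)$ does not change $I/I^2$. By the group completion theorem
and the Milnor--Moore theorem, $I/I^2$ is thus
$\pi_\bullet(\Omega B\CC)\otimes\nq$. In other words, the sequence
\begin{equation}\label{eq:lawson}
H_k(\CC\times\CC)\xrightarrow{\ a_*-p_{1*}-p_{2*}\ }H_k(\CC)\to
L_1H_{k+2}(V)_\nq\to0
\end{equation}
is exact. Let $\overline L_k\subset L_1H_{k+2}(V)_\nq$ be the image of
$\bigoplus_\beta\Hb_k(\CC_\beta)$. If $B\to\CC$ is a family of cycles with
smooth projective base, then the resulting map
$H_k(B)\to\overline L_k\xrightarrow{\cl}H_{k+2}(V)$ is the usual action of the
family as a correspondence \cite{FM1,FM2}.

\begin{thm}\label{thm:space}
The classes $\kappa(s)$ and $\mu(u)$ and the map $\cyc^*$ give an isomorphism
\[
L(V)\cong H^\bullet(V)[[z]]\ \oplus\ zH^\bullet(V)[[z^2]]\ \oplus\
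\prod_{k\ge0}\Hom(\overline L_k,\nq).
\]
Under it, $\kappa_{-1}(\gamma)$ corresponds to the functional
$\gamma\circ\cl$. In particular, the classes $\kappa_a(\gamma)$, $a\ge-1$, and
$\mu_{2k-1}(\gamma)$ span $L(V)$ in every degree if and only if $\cl$ is
injective on every $\overline L_k$.
\end{thm}

\begin{proof}
For a homogeneous $l\in L(V)$, apply Thm.~\ref{thm:class} to $1+\epsilon l$
over $\nq[\epsilon]/(\epsilon^2)$, with $\epsilon$ of the same parity as $l$.
The constant $r$ accounts for $\kappa_0(1)=2g-2+n$. We obtain the stated
decomposition, with the additive classes on $\CC$ as the third summand.

An additive class of degree $k$ on $\CC$ is a functional on
$\bigoplus\Hb_k(\CC_\beta)$ which vanishes on the image of
$\bigoplus\Hb_k(\CC_\beta\times\CC_{\beta'})$ under the first map of
\eqref{eq:lawson}. Now $\Hb_k=W_{-k}H_k$, and morphisms of mixed Hodge
structures are strict for $W$. Hence these are exactly the functionals on
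$\overline L_k$. Finally, $\kappa_{-1}(\gamma)$ vanishes for $\beta=0$, so it
lies in the third summand. On a family with smooth base,
$\gamma\mapsto\pi_*ev^*\gamma$ is the transpose of the action of the
correspondence.
\end{proof}

\begin{rem}
Let $V$ be a very general quintic threefold. By Clemens \cite{Cl}, the space
$\overline L_0=A_1(V)_\nq$ is infinite dimensional, while $H^2(V)$ has
dimension one. So the tautological classes have infinite codimension in $L(V)$,
and the Chow varieties cannot be removed from Thm.~\ref{thm:class}.
\end{rem}

At the other extreme are the varieties satisfying the condition
\begin{itemize}
\item[$(*)$] $\cl$ is injective on $A_1(V)$, and on $L_1H_{k+2}(V)_\nq$ for all
$k>0$.
\end{itemize}
It holds for curves and surfaces \cite{Fr}, for varieties with a cell
decomposition \cite{LF}, such as flag varieties and smooth projective toric
varieties, and for rationally connected threefolds \cite{BS,Hu}. For these
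varieties the ring $\Lambda$ is not needed. Below, $[\ ]_+$ discards the
negative powers of $z$.

\begin{cor}\label{cor:numerical}
Let $V$ satisfy $(*)$, and let $c$ be a multiplicative class with all
$c_{g,n,\beta}$ invertible. Then
\[
c_{g,n,\beta}=\theta(\beta)\,r^{2g-2+n}
\exp\bigl(\kappa_{-1}(\gamma)+\kappa(s)+\mu(u)\bigr)
\]
for an even $\gamma\in H^{>2}(V)\otimes R$ and a character $\theta$ of the
group of algebraic classes in $H_2(V,\nz)$. Put
\[
\yf_\epsilon:=\epsilon\gamma+
\bigl[e^{-\epsilon\gamma/z}\bigl(r\tf+z(1-e^{-s(z)})\bigr)\bigr]_+ .
\]
Then
\[
r^{2-2g}F^c_g(\tf)=F_g^u(\yf_1)\Big|_{q^\beta\mapsto\theta(\beta)q^\beta}
-\frac{\delta_{g,0}}2\int_0^1\!d\epsilon\int_V\gamma\,
\bigl(\yf_\epsilon|_{z=0}\bigr)^2,
\]
where $\exp\sum\hbar^{g-1}F^u_g=e^{\widehat u}\exp\sum\hbar^{g-1}F_g$.
\end{cor}

\begin{proof}
The degree zero part of $\chi$ is a homomorphism from $\pi_0(\CC)$ to the even
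units of $R$. It extends to the group completion $A_1(V)$, and so defines
$\theta$. The class $\log(\chi/\theta)$ is additive and of positive degree. By
Thm.~\ref{thm:space} and $(*)$, its pull-back is $\kappa_{-1}(\gamma)$ for some
$\gamma$ as stated.

Let $G_g^\epsilon$ be the numerical potential of
$\exp(\epsilon\kappa_{-1}(\gamma)+\mu(u))$. By Thm.~\ref{thm:change} it
suffices to express $G^1_g$ through $G^0_g=F^u_g$. On the universal curve one
has $\pi^*\tf(\psi_i)=\tf(\psi_i)-\sigma_{i*}\bigl([\tf/z]_+(\psi_i)\bigr)$.
Together with Lem.~\ref{lm:additive}, this gives
\[
\frac{\partial G_g^\epsilon}{\partial\epsilon}
=\partial_{\gamma-[\gamma\tf/z]_+}G_g^\epsilon
-\frac{\delta_{g,0}}2\int_V\gamma\,(\tf|_{z=0})^2 .
\]
The last term removes the contribution of $\M_{0,3}(V,0)$ to
$\partial_\gamma G^\epsilon_0$. The contribution of $\M_{1,1}(V,0)$ to
$\partial_\gamma G_1^\epsilon$ is zero, because $\gamma$ has degree greater
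than two and the virtual class involves only the top two Chern classes of $V$.
The flow of the vector field $\gamma-[\gamma\tf/z]_+$ is
$\tf\mapsto\epsilon\gamma+[e^{-\epsilon\gamma/z}\tf]_+$. Integrating along it,
starting from $r\tf+z(1-e^{-s})$, yields the formula. If $z$ is given degree
two, every term of $\yf_\epsilon|_{\tf=0}$ has degree greater than two. The
dimension constraint therefore makes each coefficient a finite sum.
\end{proof}

\end{document}
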